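\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The critical fractional Hardy constant of a Lipschitz domain]{The best constant in the critical fractional boundary Hardy inequality on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

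\begin{abstract}
For $sp=1$, Adimurthi, Roy and Sahu proved a fractional boundary Hardy inequality with a logarithmic weight on bounded Lipschitz domains. We determine its best constant, up to lower order terms, on every such domain in $\R^d$, $d\ge2$. It is an explicit multiple of the best constant in a one-dimensional Hardy inequality weighted by the dyadic averages of the boundary slope. We find the exact range of this constant among domains with a given Lipschitz bound. The largest value is that of the half-space. It is taken by all $C^1$, convex and polyhedral domains, whereas for general Lipschitz domains the constant can be arbitrarily small. The inequality holds with the half-space constant itself if the normal has modulus of continuity $o((\ln\ln\frac1r)^{-1/2})$, and $o$ cannot be replaced by $O$. We also give the optimal power of the logarithm for every integrability exponent.
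\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $p'=\frac p{p-1}$. Hardy's inequality states that
\begin{equation}\label{hardy}
c_p\int_0^\infty\Big|\frac1t\int_0^tg(\sigma)\,d\sigma\Big|^p dt\le\int_0^\infty|g(t)|^p\,dt,\qquad c_p:=\Big(\frac{p-1}p\Big)^p,
\end{equation}
and that $c_p$ cannot be increased. Its counterpart on a bounded Lipschitz domain $\Omega\subset\R^d$ compares $\int_\Omega|u|^p\delta_\Omega^{-p}$ with $\int_\Omega|\nabla u|^p$, where $\delta_\Omega$ is the distance to $\partial\Omega$. There the best constant depends on the domain. For $p=2$, H.~Brezis and M.~Marcus \cite{BM} showed that on a $C^2$ domain the value $\frac14$ is restored by adding a multiple of $\int_\Omega u^2$. On the other hand, a wide enough re-entrant corner lowers the constant (E.~B.~Davies \cite{Davies}).

In the fractional setting the gradient is replaced by the Gagliardo seminorm
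\[
[u]^p_{W^{s,p}(\Omega)}=\int_\Omega\int_\Omega\frac{|u(x)-u(x')|^p}{|x-x'|^{d+sp}}\,dx\,dx',\qquad 0<s<1,
\]
and we write $\|u\|^p_{W^{s,p}(\Omega)}=[u]^p_{W^{s,p}(\Omega)}+\|u\|^p_{L^p(\Omega)}$. B.~Dyda \cite{Dyda} proved that the seminorm controls $\int_\Omega|u|^p\delta_\Omega^{-sp}$ on $C_c^\infty(\Omega)$ when $sp>1$, and that this fails when $sp=1$. Best constants were found for the half-space with $sp\ne1$ in \cite{BD,FS}, and for convex domains with $sp>1$ in \cite{LS}. The Brezis--Marcus problem on $C^{1,1}$ domains is studied in \cite{DT} for $p=2$ and $s>\frac12$.

\emph{From now on $sp=1$.} Then $C_c^\infty(\Omega)$ is dense in $W^{s,p}(\Omega)$ \cite[Theorem 6.78]{Leoni}. Our starting point is part (A1) of the main theorem of Adimurthi, P.~Roy and V.~Sahu \cite{ARS}; see \cite{AJR} for $d=1$ and \cite{ARS2} for singularities on submanifolds.

\begin{thm}[Adimurthi, Roy, Sahu]\label{ars}
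Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $R>\sup\delta_\Omega$. Let $0<\tau<\infty$, with $\tau\le\frac{dp}{d-1}$ if $d\ge2$, and put $\alpha=\min\{1,\,d-(d-1)\tau/p\}$. Then
\begin{equation}\label{arsineq}
\Big(\int_\Omega\frac{|u|^\tau}{\delta_\Omega^\alpha\ln^\beta(2R/\delta_\Omega)}\,dx\Big)^{1/\tau}\le C\|u\|_{W^{s,p}(\Omega)},\qquad\forall\,u\in W^{s,p}(\Omega),
\end{equation}
where $\beta=p$ if $\tau\le p$, $\beta=\tau$ if $d=1$ and $\tau>p$, and $\beta=\min\{\tau-1,\,dp-(d-1)\tau\}$ if $d\ge2$ and $\tau>p$.
\end{thm}

For $\tau=p$ the power $\beta=p$ is optimal, and the remaining question is the value of the constant. Put
\[
\cH_R(u):=\int_\Omega\frac{|u|^p\,dx}{\delta_\Omega\ln^p(2R/\delta_\Omega)},\qquad
H_R(\Omega):=\inf_{u\ne0}\frac{\|u\|^p_{W^{s,p}(\Omega)}}{\cH_R(u)},\qquad H(\Omega):=\sup_R H_R(\Omega).
\]
The number $H_R(\Omega)$ is nondecreasing in $R$. Thus $H(\Omega)$ is the best constant when the free parameter $R$ may be taken large.

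The closest result we know of concerns the half-space. M.~Kijaczko and V.~Sahu \cite{KS} recently proved a sharp inequality on $\R^d_+$, for functions supported in a strip. Its weight is asymptotic to $\Lambda\,x_d^{-1}\ln^{-p}(1/x_d)$ at the boundary, where
\[
\Lambda:=\kappa\,c_p,\qquad\kappa:=\frac{2\pi^{(d-1)/2}}{\Gamma(\frac{d+1}2)}\,\Gamma(p+1)\,\zeta(p).
\]
They point out that the constant on Lipschitz domains has not been addressed. We determine $H(\Omega)$ for all bounded Lipschitz domains with $d\ge2$. It need not equal $\Lambda$.

Let $n=d-1$. Let $\cD_k$ be the family of dyadic cubes of side $2^{-k}$ in $\R^n$, and let $E_k$ be the operator that averages over each cube of $\cD_k$. A \emph{chart} at $x\in\partial\Omega$ consists of orthonormal coordinates $(y,x_d)\in\R^n\times\R$ centred at $x$, a radius $r_x>0$, and a Lipschitz function $\gamma:\R^n\to\R$ with
\[
\Omega\cap B_{r_x}(0)=\{x_d>\gamma(y)\}\cap B_{r_x}(0).
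\]
We fix an arbitrary chart at each boundary point.

\begin{defn}\label{defh}
In the chart at $x$, let $m_k=(1+|E_k\nabla\gamma|^2)^{1/2}$. We define
\[
\hh(x):=\lim_{\substack{N\to\infty\\ \varrho\to0}}\ \inf_g\
\frac{\displaystyle\int_N^\infty\!\!\int_{\R^n}m_{\lfloor t\rfloor}(y)\,|g(y,t)|^p\,dy\,dt}
{\displaystyle\int_N^\infty\!\!\int_{\R^n}m_{\lfloor t\rfloor}(y)\,\Big|\frac1t\int_N^tg(y,\sigma)\,d\sigma\Big|^pdy\,dt}.
\]
The infimum is over all nonzero $g\in L^p(\R^n\times(N,\infty))$ that vanish for $|y|>\varrho$ and for which $g(\cdot,t)$ is constant on each cube of $\cD_{\lfloor t\rfloor}$. It is monotone in $N$ and $\varrho$, so the limit exists.
\end{defn}

This is Hardy's quotient from \eqref{hardy}, weighted by the area element $m_k$ of the boundary seen at resolution $2^{-k}$. Our main result is the following. We write $(u)_\Omega$ for the mean of $u$ over $\Omega$.

\begin{thm}\label{main}
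Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Then
\begin{equation}\label{formula}
H(\Omega)=\kappa\inf_{x\in\partial\Omega}\hh(x).
\end{equation}
More precisely, the following statements hold.
\begin{itemize}
\item[(a)] If $c<\kappa\inf\hh$ and $K>0$, then for all sufficiently large $R$,
\[
c\,\cH_R(u)\le[u]^p_{W^{s,p}(\Omega)}+K|(u)_\Omega|^p,\qquad\forall\,u\in W^{s,p}(\Omega).
\]
\item[(b)] If $c>\kappa\inf\hh$, then there are no $R$ and $K$ such that
\begin{equation}\label{weak}
c\,\cH_R(u)\le[u]^p_{W^{s,p}(\Omega)}+K\|u\|^p_{L^p(\Omega)},\qquad\forall\,u\in W^{s,p}(\Omega).
\end{equation}
\end{itemize}
\end{thm}

The ratio of the weights for two values of $R$ tends to $1$ at $\partial\Omega$. Hence, for each fixed $R$, $H(\Omega)$ is also the supremum of those $c$ for which \eqref{weak} holds with some $K$. This is the best constant in the sense of Brezis and Marcus.

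Formula \eqref{formula} yields the exact range of $H(\Omega)$. We call $\Omega$ \emph{$M$-Lipschitz} if the charts can be chosen with $|\nabla\gamma|\le M$. For $A>1$ let
\[
\lambda_p(A):=(p-1)\,\frac{(A-1)^{p-1}(A^{p'}-A)}{(A^{p'}-1)^p}.
\]
This function decreases continuously from $c_p$ to $0$. For example, $\lambda_2(A)=A/(1+A)^2$.

\begin{thm}\label{range}
Let $d\ge2$ and $M>0$. Every bounded $M$-Lipschitz domain satisfies
\[
\kappa\,\lambda_p\big(\sqrt{1+M^2}\big)\le H(\Omega)\le\Lambda .
\]
Every number in this closed interval equals $H(\Omega)$ for some such domain.
\end{thm}

The next theorem gives a large class of domains with $H(\Omega)=\Lambda$. It also identifies the modulus of continuity that guarantees the inequality with the constant $\Lambda$ itself.

\begin{thm}\label{endpoint}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Suppose that each boundary point has a chart with $\gamma=\gamma_0+\gamma_1-\gamma_2$, where the $\gamma_i$ are Lipschitz, $\gamma_1$ and $\gamma_2$ are convex, and $\nabla\gamma_0$ is uniformly continuous with modulus of continuity $\omega$.
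\begin{itemize}
\item[(a)] We have $H(\Omega)=\Lambda$.
\item[(b)] If $\omega(r)^2\ln\ln\frac1r\to0$ as $r\to0$, then $H_R(\Omega)=\Lambda$ for all large $R$. Moreover, if $0\le c<p'/2$ and $K>0$, then for all large $R$ and all $u\in W^{s,p}(\Omega)$,
\[
\Lambda\int_\Omega\frac{|u|^p}{\delta_\Omega\ln^p(2R/\delta_\Omega)}\Big(1+\frac c{(\ln\ln(2R/\delta_\Omega))^2}\Big)dx\le[u]^p_{W^{s,p}(\Omega)}+K|(u)_\Omega|^p .
\]
\item[(c)] There is a $C^1$ domain, with $\gamma_1=\gamma_2=0$ and $\omega(r)^2\ln\ln\frac1r$ bounded as $r\to0$, on which \eqref{weak} with $c=\Lambda$ fails for all $R$ and $K$.
\end{itemize}
\end{thm}

Part (b) applies to convex domains, $C^{1,\ep}$ domains and Lipschitz polyhedra. So corners, even re-entrant ones, do not affect the critical constant. The examples in Theorem \ref{range} lower it in a different way: a piece of the boundary looks flat over a long range of scales and then reveals extra area.

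Finally, we complete Theorem \ref{ars} by finding the optimal $\beta$ for every $\tau$.

\begin{thm}\label{exponents}
Let $d\ge1$, and let $\Omega$, $R$, $\tau$, $\alpha$ be as in Theorem \ref{ars}. Then \eqref{arsineq} holds if and only if
\begin{itemize}
\item[(a)] $\beta>1+\tau/p'$, in the case $\tau<p$;
\item[(b)] $\beta\ge1+\tau/p'$, in the case $\tau=p$ and in the case $d=1$, $\tau>p$;
\item[(c)] $\beta\ge0$, in the case $d\ge2$, $\tau>p$.
\end{itemize}
\end{thm}

This lowers the exponent of Theorem \ref{ars} for every $\tau\ne p$ below the Sobolev exponent. In particular, $\beta=\tau$ is not optimal for $d=1$ and $\tau>p$, contrary to the optimality statement in \cite{ARS}. Theorem \ref{exponents} is much easier than the other results, and it is close to known embeddings. The exponent $1+\tau/p'$ is familiar from limiting embeddings \cite{ET,MOW}, and Hardy--Sobolev inequalities with distance weights and no logarithm are proved in \cite{DILTV}.

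\begin{remark}
We do not compute $H_R(\Omega)$ for small $R$, nor the best constants for $\tau\ne p$. We also do not treat the unbounded domains considered in \cite{ARS}.
\end{remark}

The logarithmic change of variable that produces $\kappa$ is the one used on the half-space in \cite{KS}. The one-dimensional Lemma \ref{oned} uses the classical Riccati argument, with a logarithmic correction as in \cite{BFT}. The main new step is the reduction of the nonlocal problem on a rough domain to Definition \ref{defh}, with errors of order $\ln^{-\theta}(1/\delta_\Omega)$. It combines Dorronsoro's theorem on affine approximation \cite{Dor}, the Carleson embedding theorem and Burkholder's inequality \cite{Bur}.

Section \ref{prelim} contains notation and preliminary lemmas. Section \ref{graph} carries out the reduction above a Lipschitz graph. In Section \ref{proofs} we prove Theorem \ref{main} and the lower bounds in Theorems \ref{range} and \ref{endpoint}. Section \ref{optimal} gives the upper bound and the examples. Theorem \ref{exponents} is proved in Section \ref{logs}, and three auxiliary computations are collected in Section \ref{appendix}.

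\section{Notation and Preliminaries}\label{prelim}

In this section and the next we fix $\gamma:\R^n\to\R$, $n\ge1$, with Lipschitz constant at most $M$. The norm of $L^p(\R^n)$ is written $\|\cdot\|$, and $f(t)$ stands for $f(\cdot,t)$. The side of a cube $Q$ is $\ell(Q)$, and $3Q$ is the closed concentric cube with three times that side. We write $f\sim g$ if $f/g$ is bounded above and below by positive constants.

The number $\theta\in(0,1)$ is small and depends only on $d$ and $p$; the proofs impose finitely many upper bounds on it. The parameter $N$ is always large. Constants $C$ do not depend on $N$ or on the functions being estimated. We abbreviate
\[
\iint f:=\int_N^\infty\!\!\int_{\R^n}f\,dy\,dt,\qquad Sf(y,t):=\int_N^tf(y,\sigma)\,d\sigma,
\]
and we measure errors by
\[
Y(f):=\iint|f|^p\,t^{-\theta},\qquad Z(f):=\iint|f|^p\,t^{p\theta-p}.
\]
We shall use the weighted Hardy inequality
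\begin{equation}\label{whardy}
\iint|Sf|^pt^{\nu-p}\le\Big(\frac p{p-1-\nu}\Big)^p\iint|f|^pt^\nu,\qquad\nu<p-1,
\end{equation}
and the elementary bound
\begin{equation}\label{elem}
\big||v_1+v_2|^p-|v_1|^p\big|\le\ep|v_1|^p+C\ep^{1-p}|v_2|^p,\qquad0<\ep\le1 .
\end{equation}

At height $e^{-t}$ above the graph we shall average over cubes slightly larger than $e^{-t}$. For $t\ge2$ put
\[
a:=\frac1{6(d+1)},\qquad k(t):=\Big\lfloor\frac{t-a\ln t}{\ln2}\Big\rfloor,\qquad\ell(t):=2^{-k(t)},\qquad P_t:=E_{k(t)}.
\]
Then $t^ae^{-t}\le\ell(t)<2t^ae^{-t}$ and $k(t)\sim t$. For large $k$ we have $k(t)=k$ on an interval $[t_k,t_{k+1})$ of length between $\ln2$ and $1$. Set
\[
b(y,t):=P_t\nabla\gamma(y),\qquad m:=\sqrt{1+|b|^2}.
\]
A function $g$ is \emph{adapted} if $P_tg(t)=g(t)$ for all $t$. In that case $Sg$ is adapted too. Let $\cA_N$ be the set of adapted $g\in L^p(\R^n\times(N,\infty))$, and let $\cA_{N,\varrho}$ consist of those that vanish for $|y|>\varrho$. If $\gamma$ comes from the chart at $x$, then
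\begin{equation}\label{h}
\hh(x)=\lim_{N\to\infty,\ \varrho\to0}\ \inf_{0\ne g\in\cA_{N,\varrho}}\frac{\iint m|g|^p}{\iint m|Sg|^pt^{-p}}.
\end{equation}
Indeed, let $\sigma(t)=(t-a\ln t)/\ln2$. The substitution $g(y,t)=\tilde g(y,\sigma(t))\sigma'(t)$ matches the competitors $g$ in \eqref{h} with the competitors $\tilde g$ in Definition \ref{defh}. Since $\sigma'(t)$ and $\sigma(t)/t$ have the same limit, the ratio of the two quotients tends to $1$ uniformly as $N\to\infty$.

\begin{defn}
A family $\cB\subset\bigcup_{k\ge1}\cD_k$ is \emph{thin} if
\[
\sum_{k\le T}\ \sum_{Q\in\cB\cap\cD_k,\ Q\subset Q_0}|Q|\le C\,T^{1/2}|Q_0|
\]
for all dyadic cubes $Q_0$ and all $T\ge1$. We identify $\cB$ with the set of points $(y,t)$ such that the cube of $\cD_{k(t)}$ containing $y$ belongs to $\cB$.
\end{defn}

The dyadic Carleson embedding theorem states the following. If a family $\mathcal F$ satisfies $\sum_{Q\in\mathcal F,\,Q\subset Q_0}|Q|\le B|Q_0|$ for all dyadic $Q_0$, then $\sum_{Q\in\mathcal F}|Q||(f)_Q|^\nu\le C_\nu B\int|f|^\nu$ for $1<\nu<\infty$. For a thin family it gives
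\begin{equation}\label{carleson}
\int_N^T\!\!\int_{\R^n}\one_\cB|P_tf|^\nu\,dy\,dt\le C\,T^{1/2}\int_{\R^n}|f|^\nu\,dy .
\end{equation}
The first lemma shows that thin families contribute only error terms.

\begin{lemma}\label{thin}
Let $\cB$ be thin and $g\in\cA_N$.
\begin{itemize}
\item[(i)] We have $Z(S(\one_\cB g))\le CY(g)$.
\item[(ii)] Let $w$ be bounded, with $w=m+O(t^{-\theta})$ outside $\cB$. Then, for every function $V$,
\[
\iint\big|w|V|^p-m|Sg|^p\big|\,t^{-p}\le CY(g)+CZ(V-Sg).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\|f\|_{L^{p'}}=1$. Since $\one_\cB g$ is adapted, H\"older's inequality and \eqref{carleson} give
\[
\int f\,S(\one_\cB g)(T)\,dy=\int_N^T\!\!\int\one_\cB\,g\,P_tf\,dy\,dt\le CT^{\frac1{2p'}}\big(T^\theta Y(g)\big)^{1/p}.
\]
Hence $\|S(\one_\cB g)(T)\|^p\le CT^{(p-1)/2+\theta}Y(g)$. This is integrable against $T^{p\theta-p}\,dT$ when $(p+1)\theta<(p-1)/2$.

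(ii) By \eqref{elem} with $\ep=t^{-\theta}$,
\[
\big|w|V|^p-m|Sg|^p\big|\le Ct^{p\theta}|V-Sg|^p+Ct^{-\theta}|Sg|^p+C\one_\cB|Sg|^p .
\]
The first term gives $Z(V-Sg)$, and the second is handled by \eqref{whardy}. For the third, let $f=\int_N^T|g(t)|\,dt$. Then $|Sg(t)|\le P_tf$ for $t\le T$, and $\|f\|^p\le T^{p-1+\theta}Y(g)$. By \eqref{carleson},
\[
\int_{T/2}^T\int\one_\cB|Sg|^pt^{-p}\,dy\,dt\le CT^{\theta-1/2}Y(g).
\]
It remains to sum over $T=2^jN$, $j\ge1$.
\end{proof}

We call $Q\in\cD_k$, $k\ge1$, \emph{bad} if the oscillation of $\gamma(y)-(\nabla\gamma)_Q\cdot y$ on $3Q$ exceeds $k^{-3a}\ell(Q)$, and \emph{good} otherwise. The same words apply to the corresponding points $(y,t)$. At a good point,
\begin{equation}\label{flat}
|\gamma(y+z)-\gamma(y)-b(y,t)\cdot z|\le Ct^{-2a}e^{-t}\qquad\text{for }|z|\le\ell(t).
\end{equation}
The next lemma allows us to discard the bad cubes.

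\begin{lemma}\label{bad}
The family of bad cubes is thin.
\end{lemma}

\begin{proof}
Let $L_Q$ be the best affine approximation of $\gamma$ in $L^2(3Q)$, and put $\beta_Q^2=\ell(Q)^{-2}\fint_{3Q}|\gamma-L_Q|^2$. Dorronsoro's estimate (see \cite{Dor}, or Subsection \ref{appdor}) says that
\begin{equation}\label{dor}
\sum_{Q\subset Q_0}\beta_Q^2|Q|\le C|Q_0| .
\end{equation}
We have $\beta_Q\le C$ and $|\nabla L_Q|\le C$. Thus $\gamma-L_Q$ is Lipschitz with a uniform constant, which implies $\sup_{3Q}|\gamma-L_Q|\le C\ell(Q)\beta_Q^{2/(n+2)}$. The divergence theorem on $Q$ then gives $|(\nabla\gamma)_Q-\nabla L_Q|\le C\beta_Q^{2/(n+2)}$. Since $3a(n+2)=\frac12$, a bad cube of $\cD_k$ satisfies $1\le Ck^{1/2}\beta_Q^2$. Now apply \eqref{dor}.
\end{proof}

For the one-dimensional estimates we need the strictly concave function
\[
\Phi(z):=(p-1)(z-z^{p'}),\qquad z>0 .
\]
Its maximum is attained at $z_*:=(1/p')^{p-1}$, where $\Phi(z_*)=c_p$ and $\Phi''(z_*)=-1/z_*$. For $A>1$, direct substitution gives
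\begin{equation}\label{zA}
\Phi(z_A)=\Phi(Az_A)=\lambda_p(A),\qquad z_A:=\Big(\frac{A-1}{A^{p'}-1}\Big)^{p-1}.
\end{equation}
In particular $z_A<z_*<Az_A$. By convexity of $A^{p'}$, the number $z_A$ decreases from $z_*$ to $0$ as $A$ runs through $(1,\infty)$. So $\lambda_p(A)$ decreases from $c_p$ to $0$.

\begin{lemma}\label{oned}
Let $v$ be locally absolutely continuous on $[N,\infty)$ with $v(N)=0$, and let $\mu$ be measurable.
\begin{itemize}
\item[(i)] If $1/A\le\mu\le1$, then $\lambda_p(A)\int_N^\infty\mu|v|^pt^{-p}\,dt\le\int_N^\infty\mu|v'|^p\,dt$.
\item[(ii)] Let $\ep(t)=o(1/\ln t)$ and $0\le c<p'/2$. For large $N$, depending only on $p$, $\theta$, $c$ and $\ep(\cdot)$, the condition $1-\ep(t)\le\mu\le1$ implies
\[
c_p\int_N^\infty\Big(1+\frac c{\ln^2t}\Big)\mu|v|^pt^{-p}\,dt\le\int_N^\infty(1-2t^{-\theta/2})\mu|v'|^p\,dt .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $W>0$ be measurable and let $f>0$ be of class $C^1$. Young's inequality gives
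\[
\frac d{dt}\big(ft^{1-p}|v|^p\big)\le W|v'|^p-\big(W\Phi(f/W)-tf'\big)|v|^pt^{-p}.
\]
Integrate over $(N,T)$ and let $T\to\infty$. Whenever the last bracket is nonnegative, we obtain
\[
\int_N^\infty\big(W\Phi(f/W)-tf'\big)|v|^pt^{-p}\,dt\le\int_N^\infty W|v'|^p\,dt .
\]
For (i), take $W=\mu$ and $f=z_A$. Then $z_A\le f/W\le Az_A$, so $\Phi(f/W)\ge\lambda_p(A)$ by concavity.

For (ii), take $W=(1-2t^{-\theta/2})\mu$ and $f=z_*(1+1/\ln t)$. Then $-tf'=z_*/\ln^2t$ and $f/W-z_*=(z_*+o(1))/\ln t$. Taylor's formula yields
\[
W\Phi(f/W)-tf'=\mu\Big(c_p+\frac{z_*/2+o(1)}{\ln^2t}\Big),
\]
uniformly in $\mu$. Since $z_*=p'c_p$, this proves (ii).
\end{proof}

\section{The case of a Lipschitz graph}\label{graph}

Let $G=\{x_d>\gamma(y)\}$. We call $x_d-\gamma(y)$ the \emph{height} of a point of $G$. To a function $u$ on $G$ we associate
\[
U(y,t):=u(y,\gamma(y)+e^{-t}),\qquad(y,t)\in\R^n\times\R .
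\]
In these coordinates $dx=e^{-t}dy\,dt$. We write a pair of points as $(y,t)$ and $(y+z,t+r)$ with $r>0$, and we put
\[
\Delta:=e^{-t}-e^{-t-r},\qquad z=\Delta\xi,\qquad DU:=U(y+z,t+r)-U(y,t).
\]
This change of variables gives
\begin{equation}\label{energy}
[u]^p_{W^{s,p}(G)}=\int_\R\cE(t)\,dt,\qquad\cE(t):=2\int_0^\infty\!\!\int_{\R^n}\!\int_{\R^n}q(r)\,\cK\,|DU|^p\,dy\,d\xi\,dr,
\end{equation}
where
\[
q(r):=\frac{e^{-r}}{(1-e^{-r})^2},\qquad
\cK=\cK(y,t,r,\xi):=\Big(|\xi|^2+\Big(1-\frac{\gamma(y+z)-\gamma(y)}\Delta\Big)^2\Big)^{-\frac{d+1}2}.
\]
For an affine graph of slope $b$, $|b|\le M$, the kernel is $\cK_b(\xi):=(|\xi|^2+(1-b\cdot\xi)^2)^{-(d+1)/2}$. Both $\cK$ and $\cK_b$ are comparable to $(1+|\xi|)^{-d-1}$. By Subsection \ref{appker},
\begin{equation}\label{kappa}
I:=\int_0^\infty q(r)r^p\,dr=\Gamma(p+1)\zeta(p),\qquad2I\int_{\R^n}\cK_b\,d\xi=\kappa\sqrt{1+|b|^2}.
\end{equation}
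Put $a_1=a/(4p')$, $a_2=a_1\min\{p-1,\frac12\}$ and
\[
\Sigma_\sigma:=\{(r,\xi):\ \sigma^{-a_1}\le r\le a_1\ln\sigma,\ \ |\xi|\le\sigma^{a_1}\}.
\]
Since $q(r)\sim r^{-2}$ near $0$ and $q(r)\sim e^{-r}$ near infinity,
\begin{equation}\label{tail}
\int_{\Sigma_\sigma^c}q(r)r^p(1+|\xi|)^{-d-1}\,dr\,d\xi\le C\sigma^{-a_2}.
\end{equation}

The following lemma compares $G$ with a half-space near a good point.

\begin{lemma}\label{good}
\begin{itemize}
\item[(i)] We have $1\le e^{-t}/\delta_G\le\sqrt{1+M^2}$ everywhere, and $e^{-t}/\delta_G=m+O(t^{-a})$ at good points $(y,t)$ with $t\ge N$.
\item[(ii)] Let $\sigma\ge N$, $(r,\xi)\in\Sigma_\sigma$ and $\sigma-r\le t\le\sigma$. Then $|z|\le\sigma^{-a/2}\ell(\sigma)$. If moreover $(y_0,\sigma)$ is good, where $y_0=y$ or $y_0=y+z$, then
\[
\cK(y,t,r,\xi)=(1+O(\sigma^{-a}))\,\cK_{b(y_0,\sigma)}(\xi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first assertion follows from the Lipschitz condition. Consider the hyperplane of slope $b$ through $(y,\gamma(y))$. Its distance from $(y,\gamma(y)+e^{-t})$ is $e^{-t}/m$. The nearest points of the hyperplane and of the graph both lie over $\overline{B_{e^{-t}}(y)}$. By \eqref{flat}, the two distances differ by at most $Ct^{-2a}e^{-t}$.

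(ii) We have $\frac12\sigma^{-a_1}e^{-\sigma}\le\Delta\le\sigma^{a_1}e^{-\sigma}$, which gives the bound on $z$. By \eqref{flat},
\[
\frac{\gamma(y+z)-\gamma(y)}{\Delta}=b(y_0,\sigma)\cdot\xi+O(\sigma^{-a}).
\]
The claim follows because $|\xi|^2+(1-b\cdot\xi)^2$ is bounded away from zero.
\end{proof}

The next lemma is the main step. From an arbitrary function $u$ it extracts an adapted function $g$ whose primitive is close to $U$, without loss in the leading constant.

\begin{lemma}\label{utog}
Let $u$ be Lipschitz with compact support in $G$, and put
\[
X:=\int_{N/2}^\infty\cE(t)\,t^{-\theta}\,dt .
\]
There are $g\in\cA_N$ and $U_0\in L^p(\R^n)$ such that
\begin{gather}
\kappa\iint(1-t^{-\theta/2})\,m|g|^p\le\int_N^\infty(1-t^{-\theta/2})\,\cE(t)\,dt+CX,\label{A1}\\
Y(g)+Z(U-U_0-Sg)\le CX,\qquad\|U_0\|^p\le Ce^N\big(\|u\|^p_{L^p(G)}+X\big).\label{A2}
\end{gather}
If $U$ vanishes for $|y|>\varrho$, then $g$ vanishes for $|y|>\varrho+\sqrt n\,\ell(N)$.
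\end{lemma}

\begin{proof}
\emph{Step 1: vertical differences.} Define $\psi\ge0$ by
\[
\psi(t)^p:=\cE(t)+\int_0^\infty q(r)\|U(t+r)-U(t)\|^p\,dr\qquad\text{for }t>N/2,
\]
and $\psi=0$ elsewhere. Let $\psi^*$ be its uncentred Hardy--Littlewood maximal function, so that $\psi\le\psi^*$ almost everywhere. We claim that
\begin{equation}\label{psi}
\int_{N/2}^\infty\psi^*(t)^p\,t^{-\theta}\,dt\le CX .
\end{equation}
The maximal operator is bounded on $L^p(\R,|t|^{-\theta}dt)$, so it suffices to prove this for $\psi$.

Write $\tilde U(y,h)=U(y,\ln\frac1h)$. Let $0<h'<h$, $\bar h=(h+h')/2$ and $|\xi|\le1$. By translation invariance of the norm,
\[
\|\tilde U(h')-\tilde U(h)\|\le\|\tilde U(\cdot+(h-\bar h)\xi,\bar h)-\tilde U(h)\|+\|\tilde U(\cdot-(\bar h-h')\xi,h')-\tilde U(\bar h)\|.
\]
Take $p$-th powers and average in $\xi$. Then integrate over $h'<h<e^{-N/2}$ against $\ln^{-\theta}(1/h)(h-h')^{-2}dh'\,dh$, which is the measure $t^{-\theta}q(r)\,dr\,dt$. Use $(h,\bar h)$ as variables in the first term on the right and $(\bar h,h')$ in the second. Since $\ln(1/\bar h)\sim\ln(1/h)$, each term is at most $CX$ by \eqref{energy}. This proves \eqref{psi}.

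\emph{Step 2: horizontal differences.} For $f\in L^p(\R^n)$ let
\[
o_t(f):=\sup_{|w|\le2\sqrt n\,\ell(t)}\|f(\cdot+w)-f\| .
\]
Jensen's inequality gives
\begin{equation}\label{osc1}
\sum_{Q\in\cD_{k(t)}}\int_{3Q}|f-(f)_Q|^p\,dy+\|f-E_{k(t)-1}f\|^p\le C\,o_t(f)^p .
\end{equation}
Let $|z|\le\ell(t)$ and $Q\in\cD_{k(t)}$. Then $|(f)_{Q+z}-(f)_Q|\le|Q|^{-1}\int_{Q\triangle(Q+z)}|f-(f)_Q|$. The symmetric difference lies in $3Q$ and has measure at most $C|Q||z|/\ell(t)$. H\"older's inequality and \eqref{osc1} yield
\begin{equation}\label{osc2}
\|P_t[f(\cdot+z)-f]\|\le C\big(|z|/\ell(t)\big)^{1/p'}o_t(f).
\end{equation}

We next show that
\begin{equation}\label{osc3}
o_t(U(t))\le C(\ln t)\,\psi^*(t)\qquad\text{for a.e. }t>N .
\end{equation}
Let $N/2<t\le t'\le t+1$ and $|w|\le e^{-t}$. Compare both $U(t)$ and $U(\cdot+w,t')$ with $U(\cdot+z,\sigma)$, and average over $|z|\le e^{-t}$ and $t+2\le\sigma\le t+3$. Both comparisons involve only $1\le r\le3$ and bounded $\xi$ in \eqref{energy}. Hence
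\begin{equation}\label{step}
\|U(\cdot+w,t')-U(t)\|\le C(\psi(t)+\psi(t')).
\end{equation}
Now let $t>N$, $j=\lceil\ln t\rceil$ and $0<\sigma<1$. For large $N$ we have $t-j-1>N/2$ and $2\sqrt n\,\ell(t)\le e^{j-t}$. Apply \eqref{step} with $w=0$ along the chain $t,\ t-\sigma,\ t-\sigma-1,\dots,\ t-\sigma-j$, and use \eqref{step} once more to translate at the last level. We obtain
\[
o_t(U(t))\le C\psi(t)+C\sum_{i=0}^j\psi(t-\sigma-i).
\]
Averaging in $\sigma$ proves \eqref{osc3}.

\emph{Step 3: construction of $g$.} Put $\phi(r):=I^{-1}\int_r^\infty q(\sigma)\sigma^{p-1}d\sigma$, a probability density on $(0,\infty)$, and
\[
\overline U(t):=\int_0^\infty\phi(r)U(t+r)\,dr,\qquad F(t):=\frac1I\int_0^\infty q(r)r^{p-1}\big(U(t+r)-U(t)\big)\,dr .
\]
Since $U$ is Lipschitz, Fubini's theorem gives $\partial_t\overline U=F$. We have $\phi(r)\le Cq(r)\min\{r,1\}(1+r)^p$, so $\int(\phi/q)^{p'}q\,dr<\infty$. By H\"older's inequality,
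\begin{equation}\label{F}
\|F(t)\|+\|\overline U(t)-U(t)\|\le C\psi(t).
\end{equation}
For $t>N$ define
\[
g_0(t):=P_tF(t),\qquad g:=\one_{\rm good}\,g_0,\qquad U_0:=P_N\overline U(N).
\]
The function $F$ is bounded and has bounded support in $\R^n\times[N,\infty)$, so $g_0,g\in\cA_N$. The statement about the support of $g$ is clear. By \eqref{F} and \eqref{psi}, $Y(g)\le Y(g_0)\le CX$. For $N<t<N+1$, \eqref{F} gives
\[
\|U_0\|\le\|U(t)\|+C\psi(t)+C\int_N^{N+1}\psi .
\]
Integrating the $p$-th power over these $t$ gives the bound on $U_0$ in \eqref{A2}.

\emph{Step 4: proof of \eqref{A1}.} By \eqref{kappa}, with $b=b(y,t)$,
\begin{equation}\label{split}
\kappa\,m\,g_0=2\int_{\Sigma_t}q(r)r^{p-1}\cK_b\,P_t[DU]\,dr\,d\xi+\mathcal R_1-\mathcal R_2,
\end{equation}
where
\begin{align*}
\mathcal R_1&=2\int_{\Sigma_t^c}q(r)r^{p-1}\cK_b\,P_t[U(t+r)-U(t)]\,dr\,d\xi,\\
\mathcal R_2&=2\int_{\Sigma_t}q(r)r^{p-1}\cK_b\,P_t[U(\cdot+z,t+r)-U(t+r)]\,dr\,d\xi .
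\end{align*}
H\"older's inequality and \eqref{tail} give $\|\mathcal R_1\|\le Ct^{-a_2/p'}\psi(t)$. By Lemma \ref{good}(ii), \eqref{osc2} and \eqref{osc3},
\begin{align*}
\|\mathcal R_2\|&\le Ct^{-2a_1}\int_{t^{-a_1}}^\infty q(r)r^{p-1}\big(o_t(U(t))+2\|U(t+r)-U(t)\|\big)\,dr\\
&\le Ct^{-a_1}(\ln t)\,\psi^*(t).
\end{align*}
Here we used $r^{p-1}\le t^{a_1}r^p$ for the first term and H\"older's inequality for the second.

The slope $b$ is constant on each cube of $\cD_{k(t)}$. By the inequalities of H\"older and Jensen and by \eqref{kappa}, the main term in \eqref{split} is bounded in absolute value by
\[
(\kappa m)^{1/p'}\Big(P_t\Big[2\int_{\Sigma_t}q(r)\cK_b|DU|^p\,dr\,d\xi\Big]\Big)^{1/p}.
\]
On good cubes, Lemma \ref{good}(ii) with $\sigma=t$ gives $\cK_b\le(1+Ct^{-a})\cK$ in this integral. Divide \eqref{split} by $(\kappa m)^{1/p'}$ and take the $L^p$ norm over the good cubes. This gives
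\[
\Big(\kappa\int m|g|^p\,dy\Big)^{1/p}\le(1+Ct^{-a})\,\cE(t)^{1/p}+Ct^{-\theta}\psi^*(t).
\]
As $\cE^{1/p}\le\psi^*$, it follows that $\kappa\int m|g|^pdy\le\cE(t)+Ct^{-\theta}\psi^*(t)^p$. Together with \eqref{psi} this proves \eqref{A1}.

\emph{Step 5: comparison of $U$ and $Sg$.} The function $t\mapsto P_t\overline U(t)$ has derivative $g_0$ between the times $t_k$. At $t_k$ it jumps by $d_k:=(E_k-E_{k-1})\overline U(t_k)$. Therefore
\begin{equation}\label{doob}
U-U_0-Sg=(U-P_t\overline U)+S(\one_{\rm bad}\,g_0)+\sum_{N<t_k\le t}d_k .
\end{equation}
We show that $Z$ of each term is at most $CX$. For the first term, \eqref{osc1}, \eqref{osc3} and \eqref{F} give $\|U(t)-P_t\overline U(t)\|\le C(\ln t)\psi^*(t)$, and we apply \eqref{psi}. For the second we apply Lemmas \ref{bad} and \ref{thin}(i).

For the third term, the same three estimates give, for a.e.\ $t\in(t_k,t_{k+1})$,
\[
\|d_k\|\le2\|\overline U(t_k)-U(t)\|+\|U(t)-E_{k-1}U(t)\|\le C(\ln t)\,\psi^*(t).
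\]
Hence $\sum_{N<t_k\le t}\|d_k\|^p\le Ct^{2\theta}X$. The $d_k$ are dyadic martingale differences, so Burkholder's inequality $\|\sum d_k\|\le C\|(\sum d_k^2)^{1/2}\|$ applies. The sum has at most $Ct$ terms, and thus
\[
\Big\|\sum_{N<t_k\le t}d_k\Big\|^p\le Ct^{(p/2-1)_+}\sum_{N<t_k\le t}\|d_k\|^p\le Ct^{(p/2-1)_++2\theta}X .
\]
This is integrable against $t^{p\theta-p}dt$ when $(p+2)\theta<\min\{p-1,p/2\}$. The proof of \eqref{A2} is complete.
\end{proof}

The last lemma of this section goes in the opposite direction. It turns an adapted function into a test function on $G$.

\begin{lemma}\label{gtou}
For each $g\in\cA_{N,\varrho}$ there is $u\in W^{s,p}(G)$ such that $U=0$ if $t\le N$ or $|y|>\varrho+\ell(N)$, and
\[
[u]^p_{W^{s,p}(G)}\le\kappa\iint m|g|^p+CY(g),\qquad\|u\|^p_{L^p(G)}+Z(U-Sg)\le CY(g).
\]
\end{lemma}

\begin{proof}
Let $g_1=\one_{\rm good}\,g$. Let $g_2(t)$ be the convolution of $g_1(t)$ with a standard mollifier of radius $t^{a/2}e^{-t}$. Put $U=Sg_2$, and extend $g_2$ and $U$ by zero to $t\le N$. Since $g_1(t)$ is constant on cubes of side $\ell(t)$, we have $\|g_1(\cdot+w,t)-g_1(t)\|^p\le C|w|\ell(t)^{-1}\|g(t)\|^p$ for $|w|\le\ell(t)$. Hence
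\begin{equation}\label{moll}
\|g_2(t)\|\le\|g(t)\|,\qquad\|g_2(t)-g_1(t)\|^p\le Ct^{-a/2}\|g(t)\|^p .
\end{equation}
We have $U-Sg=S(g_2-g_1)-S(\one_{\rm bad}\,g)$. So the bound on $Z(U-Sg)$ follows from \eqref{whardy} with $\nu=p\theta$, from \eqref{moll} and from Lemma \ref{thin}(i). The bound on $\|u\|_{L^p(G)}$ follows from $\|U(t)\|^p\le t^{p-1+\theta}Y(g)$.

To estimate the seminorm, write $DU=D_1+D_2$, where
\[
D_1=\int_t^{t+r}g_2(y+z,\sigma)\,d\sigma,\qquad D_2=U(y+z,t)-U(y,t).
\]
Note that $D_2=0$ for $t\le N$. With $\ep_t=\max\{t,N\}^{-\theta}$, \eqref{elem} gives
\[
|DU|^p\le(1+\ep_t)|D_1|^p+C\ep_t^{-p}|D_2|^p .
\]

Let $\nu=\min\{1,\frac3{2p}\}$, so that $1<p\nu<2$. The mollification gives
\[
\|g_2(\cdot+z,\sigma)-g_2(\sigma)\|\le C\big(|z|\sigma^{-a/2}e^\sigma\big)^\nu\|g(\sigma)\| .
\]
Since $|z|\le e^{-t}\min\{r,1\}|\xi|$, for $t>N$ we get
\[
t^\theta\|D_2\|\le C\big(\min\{r,1\}|\xi|\big)^\nu\int_N^t(1+t-\sigma)e^{-\nu(t-\sigma)}\sigma^{\theta-\nu a/2}\|g(\sigma)\|\,d\sigma .
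\]
The function $q(r)(\min\{r,1\}|\xi|)^{p\nu}(1+|\xi|)^{-d-1}$ is integrable in $(r,\xi)$. By Young's convolution inequality in $t$, the contribution of $D_2$ to \eqref{energy} is at most $CY(g)$.

For $D_1$ we use $|D_1|^p\le r^{p-1}\int_t^{t+r}|g_2(y+z,\sigma)|^pd\sigma$ and substitute $y_0=y+z$. The contribution of $D_1$ is then at most $\iint\Xi\,|g_2|^p$, where
\[
\Xi(y_0,\sigma)=2\int_0^\infty\!\!\int_{\R^n}q(r)r^{p-1}\int_{\sigma-r}^\sigma(1+\ep_t)\,\cK(y_0-z,t,r,\xi)\,dt\,d\xi\,dr .
\]
The function $\Xi$ is bounded. At good points, Lemma \ref{good}(ii), \eqref{tail} and \eqref{kappa} give $\Xi\le\kappa m+C\sigma^{-\theta}$. Since $g_1$ vanishes at bad points, \eqref{moll} yields
\[
\iint\Xi\,|g_2|^p\le\iint\Xi\,|g_1|^p+CY(g)\le\kappa\iint m|g|^p+CY(g).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proofs}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$. In the chart at a boundary point $x$ we use the notation of Sections \ref{prelim} and \ref{graph}. Note that $\delta_\Omega=\delta_G$ on $\Omega\cap B_{r_x/2}(0)$.

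\subsection{Proof of Theorem \ref{main}}

We first record a necessary condition for \eqref{weak}.

\begin{lemma}\label{nec}
Suppose that \eqref{weak} holds with $c=\kappa\lambda>0$, for some $R$ and $K$. Then for each boundary point there are $\varrho>0$ and $C$ such that, for all large $N$,
\[
\lambda\iint m|Sg|^pt^{-p}\le\iint m|g|^p+CY(g),\qquad\forall\,g\in\cA_{N,\varrho}.
\]
\end{lemma}

\begin{proof}
If $\varrho$ is small and $N$ is large, the function $u$ from Lemma \ref{gtou} vanishes outside $B_{r_x/4}(0)$. Extend it by zero to $\Omega$. Then
\[
[u]^p_{W^{s,p}(\Omega)}+K\|u\|^p_{L^p(\Omega)}\le[u]^p_{W^{s,p}(G)}+C\|u\|^p_{L^p(G)}\le\kappa\iint m|g|^p+CY(g).
\]
Also $\cH_R(u)=\iint w|U|^pt^{-p}$, where $w=e^{-t}\delta_G^{-1}\,t^p\ln^{-p}(2R/\delta_G)$. By Lemma \ref{good}(i), $w$ is bounded and equals $m+O(t^{-a})$ at good points. Lemma \ref{thin}(ii) gives $\cH_R(u)\ge\iint m|Sg|^pt^{-p}-CY(g)$, and the claim follows.
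\end{proof}

The matching sufficient condition is obtained by patching the charts together.

\begin{lemma}\label{suf}
Let $\lambda(t)=\lambda_0+\lambda_1/\ln^2t$ with $\lambda_0,\lambda_1\ge0$. Suppose that for each boundary point there is $\varrho>0$ such that, for all large $N$,
\begin{equation}\label{tree}
\iint\lambda(t)\,m|Sg|^pt^{-p}\le\iint(1-t^{-\theta/2})\,m|g|^p,\qquad\forall\,g\in\cA_{N,\varrho}.
\end{equation}
Put $L=\ln(2R/\delta_\Omega)$ and $W_R=\kappa\,\lambda(L)\,\delta_\Omega^{-1}L^{-p}$. Then for each $K>0$ and all large $R$,
\[
\int_\Omega W_R|u|^p\,dx\le[u]^p_{W^{s,p}(\Omega)}+K|(u)_\Omega|^p,\qquad\forall\,u\in W^{s,p}(\Omega).
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $u\in C_c^\infty(\Omega)$. Choose finitely many $x_i\in\partial\Omega$ and Lipschitz functions $\eta_i\ge0$ with $\sum\eta_i^p\le1$, and with equality near $\partial\Omega$. We require $\eta_i$ to be supported in the ball of radius $\frac14\min\{\varrho_i,r_{x_i}\}$ about $x_i$, where $\varrho_i$ is the radius in \eqref{tree}. Put $u_i=\eta_iu$.

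We shall choose $N$ first and $R$ afterwards. Below, $o(1)$ denotes a quantity independent of $u$ that tends to $0$ as $R\to\infty$ with $N$ fixed. Since $W_R\to0$ uniformly on compact subsets of $\Omega$,
\[
\int_\Omega W_R|u|^p\,dx\le\sum_iJ_i+o(1)\|u\|^p_{L^p(\Omega)},
\]
where $J_i$ is the integral of $W_R|u_i|^p$ over the region $t>N$ of the $i$-th chart.

Fix $i$ and apply Lemma \ref{utog} to $u_i$; then $g\in\cA_{N,\varrho_i}$ for large $N$. We have $L\ge t+\ln R$, and $\lambda(t)t^{-p}$ is nonincreasing. Let $w=(1+t^{-\theta})e^{-t}/\delta_G$. By \eqref{elem},
\[
J_i\le\kappa\iint\lambda(t)\,w\,|U-U_0|^pt^{-p}+C\|U_0\|^p\int_N^\infty\frac{t^{p\theta}\,dt}{(t+\ln R)^p}.
\]
By \eqref{A2}, the last term is $o(1)(\|u\|^p_{L^p(\Omega)}+X)$. To the first term we apply Lemma \ref{thin}(ii) with \eqref{A2}, then \eqref{tree}, and then \eqref{A1}. This gives
\begin{align*}
J_i&\le\int_N^\infty(1-t^{-\theta/2})\,\cE(t)\,dt+(C+o(1))X+o(1)\|u\|^p_{L^p(\Omega)}\\
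&\le\int_{N/2}^\infty\big(1-\tfrac12t^{-\theta/2}\big)\,\cE(t)\,dt+o(1)\|u\|^p_{L^p(\Omega)},
\end{align*}
provided that $N$, and then $R$, are large.

The last integral is the integral of
\[
\big(1-\tfrac12t^{-\theta/2}\big)\frac{|u_i(x)-u_i(x')|^p}{|x-x'|^{d+1}}
\]
over the pairs $x,x'\in G$ with heights less than $e^{-N/2}$, where $e^{-t}$ is the larger of the two heights. The pairs with a point outside $B_{r_{x_i}/2}(x_i)$ contribute at most $Ce^{-N/2}\|u\|^p_{L^p(\Omega)}$. In the other pairs both points lie in $\Omega_N:=\{x\in\Omega:\delta_\Omega(x)<e^{-N/2}\}$, and
\[
\tfrac12t^{-\theta/2}\ge\ep(x'):=\tfrac12\ln^{-\theta/2}\big(1/\delta_\Omega(x')\big).
\]
Minkowski's inequality gives
\[
\Big(\sum_i|u_i(x)-u_i(x')|^p\Big)^{1/p}\le|u(x)-u(x')|+C|u(x)||x-x'| .
\]
We apply \eqref{elem} with $\ep=\ep(x')$ and use $(1-\ep)(1+\ep)\le1$. The result is
\[
\int_\Omega W_R|u|^p\,dx\le[u]^p_{W^{s,p}(\Omega_N)}+(C\ep_N+o(1))\|u\|^p_{L^p(\Omega)},
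\]
where
\[
\ep_N:=e^{-N/2}+\sup_{x\in\Omega}\int_{\Omega_N}\frac{\ln^p(1/\delta_\Omega(x'))}{|x-x'|^{d+1-p}}\,dx' .
\]
We have $d+1-p<d$, and every power of $|\ln\delta_\Omega|$ is integrable on $\Omega$. Hence $\ep_N\to0$ as $N\to\infty$, by H\"older's inequality.

Finally, fix a ball $B$ with $\overline B\subset\Omega$. It is disjoint from $\Omega_N$ for large $N$, so
\begin{align*}
\|u-(u)_\Omega\|^p_{L^p(\Omega)}\le2^p\|u-(u)_B\|^p_{L^p(\Omega)}&\le C\int_B\int_\Omega\frac{|u(x)-u(x')|^p}{|x-x'|^{d+1}}\,dx\,dx'\\
&\le C\big([u]^p_{W^{s,p}(\Omega)}-[u]^p_{W^{s,p}(\Omega_N)}\big).
\end{align*}
The lemma follows once $C\ep_N+o(1)$ is small enough.
\end{proof}

We can now prove Theorem \ref{main}. If $0\le\lambda<\inf\hh$, then \eqref{h} shows that \eqref{tree} holds with $\lambda(t)=\lambda$. So Lemma \ref{suf} gives (a).

Suppose that \eqref{weak} holds with $c=\kappa\lambda>0$. Since $Y(g)\le N^{-\theta}\iint m|g|^p$, Lemma \ref{nec} and \eqref{h} give $\lambda\le\hh(x)$ for all $x$. This proves (b).

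Formula \eqref{formula} follows from (b) and from (a) with $K=|\Omega|$, because $|\Omega||(u)_\Omega|^p\le\|u\|^p_{L^p(\Omega)}$. \qed

\subsection{The lower bound in Theorem \ref{range}}

In a chart with $|\nabla\gamma|\le M$, put
\[
A=\sqrt{1+M^2},\qquad m_\infty=\sqrt{1+|\nabla\gamma|^2},\qquad\mu=\frac m{P_tm_\infty}.
\]
The function $\mu$ is adapted. We have $\mu\le1$ by Jensen's inequality, and clearly $\mu\ge1/A$. For every adapted $f\ge0$,
\begin{equation}\label{tower}
\iint f\,m_\infty=\iint f\,P_tm_\infty .
\end{equation}
Let $g\in\cA_N$. Apply Lemma \ref{oned}(i) to $v=Sg(y,\cdot)$ and $\mu(y,\cdot)$, multiply by $m_\infty(y)$, and integrate in $y$. By \eqref{tower},
\[
\lambda_p(A)\iint m|Sg|^pt^{-p}\le\iint m|g|^p .
\]
Thus $\hh\ge\lambda_p(A)$ on $\partial\Omega$, and Theorem \ref{main} gives $H(\Omega)\ge\kappa\lambda_p(A)$. \qed

\subsection{The lower bounds in Theorem \ref{endpoint}}

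Keep the notation $\mu$ and $m_\infty$. The Hessian of $b\mapsto\sqrt{1+|b|^2}$ is at most the identity. Hence
\begin{equation}\label{excess}
1-\mu\le P_tm_\infty-m\le\tfrac12P_t\big[|\nabla\gamma-P_t\nabla\gamma|^2\big].
\end{equation}
By Subsection \ref{appconv}, every convex Lipschitz function $f$ satisfies
\begin{equation}\label{convex}
\sum_{Q\subset Q_0}\int_Q|\nabla f-(\nabla f)_Q|^2\,dy\le C|Q_0| .
\end{equation}
Let $\cB$ consist of the cubes $Q\in\cD_k$, $k\ge1$, for which $\fint_Q|\nabla\gamma_i-(\nabla\gamma_i)_Q|^2>k^{-1/2}$ for $i=1$ or $i=2$. By \eqref{convex}, $\cB$ is thin. Define $\tilde\mu=1$ on $\cB$ and $\tilde\mu=\mu$ elsewhere. By \eqref{excess},
\[
1-\ep(t)\le\tilde\mu\le1,\qquad\ep(t):=C\omega\big(\sqrt n\,\ell(t)\big)^2+Ct^{-1/2}.
\]

In case (a) we have $\ep(t)\to0$, and we let $\lambda(t)$ be any constant in $(0,c_p)$. In case (b) we have $\ep(t)=o(1/\ln t)$, and we let $\lambda(t)=c_p(1+c/\ln^2t)$. We use Lemma \ref{oned}(i) with $A$ close to $1$ in the first case, and Lemma \ref{oned}(ii) in the second. In both cases, for large $N$ and all $y$,
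\[
\int_N^\infty\lambda(t)\,\tilde\mu|v|^pt^{-p}\,dt\le\int_N^\infty(1-2t^{-\theta/2})\,\tilde\mu|v'|^p\,dt\qquad\text{if }v(N)=0 .
\]
Let $g\in\cA_N$, and take $v=V(y,\cdot)$ with $V=S((1-\one_\cB)g)$. Multiply by $m_\infty(y)$ and integrate. The function $w=\tilde\mu P_tm_\infty$ equals $m$ outside $\cB$, so \eqref{tower} gives
\[
\iint\lambda(t)\,w|V|^pt^{-p}\le\iint(1-2t^{-\theta/2})\,m|g|^p .
\]
By the two parts of Lemma \ref{thin}, the left side is at least $\iint\lambda(t)m|Sg|^pt^{-p}-CY(g)$. For large $N$ we have $CY(g)\le\iint t^{-\theta/2}m|g|^p$, and so \eqref{tree} holds.

Lemma \ref{suf} now gives $H(\Omega)\ge\Lambda$ in case (a). In case (b) it gives the stated inequality, and hence $H_R(\Omega)\ge\Lambda$ for large $R$. The reverse inequalities are proved in Subsection \ref{upper}. \qed

\section{Optimality of the constants}\label{optimal}

All test functions in this section have the form $g(y,t)=\one_Q(y)v'(t)$. Here $Q$ is a dyadic cube, and $v$ is Lipschitz with compact support in $\{t>N:\ell(t)\le\ell(Q)\}$. Such a function $g$ is adapted. With $m_Q(t):=\fint_Qm(y,t)\,dy$ we have
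\begin{equation}\label{test}
\iint m|g|^p=|Q|\int m_Q|v'|^p\,dt,\qquad\iint m|Sg|^pt^{-p}=|Q|\int m_Q|v|^pt^{-p}\,dt .
\end{equation}
If $v(t)=\varphi(t/T)$, where $\varphi$ is Lipschitz with compact support in $(0,\infty)$, then the quotient in \eqref{h} equals
\begin{equation}\label{scaled}
\int_0^\infty m_Q(Tt)|\varphi'|^p\,dt\Big/\int_0^\infty m_Q(Tt)|\varphi|^pt^{-p}\,dt .
\end{equation}

\subsection{The upper bound}\label{upper}

Given $N$ and $\varrho$, fix a dyadic cube $Q\subset\{|y|\le\varrho\}$. By Lebesgue's differentiation theorem, $m_Q(t)\to\fint_Qm_\infty$ as $t\to\infty$. As $T\to\infty$, the quotient \eqref{scaled} therefore tends to the unweighted Hardy quotient of $\varphi$, whose infimum is $c_p$. Hence $\hh(x)\le c_p$ for every $x$, and $H(\Omega)\le\Lambda$ for every bounded Lipschitz domain. This completes the proof of the bounds in Theorem \ref{range} and of Theorem \ref{endpoint}(a),(b).

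\subsection{A family of corrugated domains}

Let $\gamma_*$ be a $\mathbb Z^n$-periodic Lipschitz function that vanishes on $\partial[0,1]^n$, and let $(\ep_j)$ be a bounded positive sequence. For $j\ge j_0$ consider the disjoint dyadic cubes
\[
Q_j=[2^{-j},2^{1-j})\times[0,2^{-j})^{n-1}.
\]
Put $k_j=j^4$ and $T_j=t_{k_j}$, so that $T_j\sim j^4$. Define
\[
\gamma(y)=\ep_j2^{-k_j}\gamma_*(2^{k_j}y)\quad\text{on }Q_j,\qquad\gamma=0\quad\text{elsewhere}.
\]
Take a smooth bounded domain that coincides with $\{x_d>0\}$ in $B_1(0)$. Replace its part in $B_1(0)$ by $\{x_d>\gamma(y)\}\cap B_1(0)$. For large $j_0$ the result is a bounded Lipschitz domain $\Omega$, and $\gamma$ is a chart at $0$. Since $\nabla\gamma_*$ has mean zero,
\begin{equation}\label{mj}
m_{Q_j}(t)=
\begin{cases}
1,&j\le k(t)\le k_j,\\[1mm]
\displaystyle\int_{[0,1)^n}\sqrt{1+\ep_j^2|E_i\nabla\gamma_*|^2}\,dy,&k(t)=k_j+i,\ i\ge0 .
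\end{cases}
\end{equation}

\subsection{End of the proof of Theorem \ref{range}}

Take $\gamma_*(y)=\operatorname{dist}(y,\partial[0,1]^n)$ on the unit cube, $\ep_j=M$ and $A=\sqrt{1+M^2}$. Then $\Omega$ is $M$-Lipschitz, and $|\nabla\gamma_*|=1$ almost everywhere. By \eqref{mj}, $m_{Q_j}(T_jt)\to W(t)$ as $j\to\infty$, where $W=1$ on $(0,1)$ and $W=A$ on $(1,\infty)$. So \eqref{scaled} gives
\[
\hh(0)\le\int_0^\infty W|\varphi'|^p\,dt\Big/\int_0^\infty W|\varphi|^pt^{-p}\,dt .
\]
By cutting off near $0$ and $\infty$, this extends to all nonzero locally Lipschitz $\varphi$ with $\varphi'$ and $\varphi/t$ in $L^p(0,\infty)$.

Let $\nu_1=(Az_A)^{1/(p-1)}$ and $\nu_2=z_A^{1/(p-1)}$, so that $\nu_2<1/p'<\nu_1$. Take $\varphi=t^{\nu_1}$ on $(0,1)$ and $\varphi=t^{\nu_2}$ on $[1,\infty)$. By \eqref{zA}, we have $\nu_i^p-\lambda_p(A)=\nu_i^{p-1}(p\nu_i-p+1)$ for $i=1,2$. Therefore
\[
\int_0^\infty W\big(|\varphi'|^p-\lambda_p(A)|\varphi|^pt^{-p}\big)\,dt=\nu_1^{p-1}-A\nu_2^{p-1}=0 .
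\]
Thus $\hh(0)\le\lambda_p(A)$. With the lower bound already proved, $H(\Omega)=\kappa\lambda_p(A)$.

Replacing $M$ by a number in $(0,M]$ produces every value in $[\kappa\lambda_p(A),\Lambda)$. A ball has $H(\Omega)=\Lambda$ by Theorem \ref{endpoint}(a). \qed

\subsection{Proof of Theorem \ref{endpoint}(c)}

On the unit cube let $\gamma_*$ be a nonzero function in $C_c^\infty((0,1)^n)$. Let $\ep_j^2=B/\ln k_j$, where $B$ will be chosen below. Since $\ep_j\to0$, we have $\gamma\in C^1$. For $|y-y'|\le r$ with $r$ small,
\[
|\nabla\gamma(y)-\nabla\gamma(y')|\le C\sup_j\ep_j\min\{1,2^{k_j}r\}\le C\big(\ln\ln\tfrac1r\big)^{-1/2}.
\]
The last bound is seen by separating the cases $2^{k_j}\le r^{-1/2}$ and $2^{k_j}>r^{-1/2}$. So $\Omega$ has the stated regularity.

Put $A_j=\int_{[0,1)^n}(1+\ep_j^2|\nabla\gamma_*|^2)^{1/2}dy$ and $T=T_j$. For large $j$ we have
\[
1+\frac{c_0B}{\ln T}\le A_j\le2,
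\]
where $c_0>0$ depends only on $\gamma_*$. Fix $\chi_0\in C_c^\infty((\frac12,2))$ with $\chi_0(1)=1$. Let $\chi=\chi_0^2$ and
\[
v(t)=t^{1/p'}\chi\Big(\frac{\ln t}{\ln T}\Big),\qquad g=\one_{Q_j}v',\qquad N=T^{1/2}.
\]
Since $N\sim j^2$, for any given $\varrho$ we have $g\in\cA_{N,\varrho}$ when $j$ is large. Also $|v'|^p+|v|^pt^{-p}\le C/t$, so $Y(g)\le C|Q_j|T^{-\theta/2}$.

By \eqref{mj}, $m_{Q_j}=1$ on $(N,T)$, and $|m_{Q_j}(t)-A_j|\le C2^{k_j-k(t)}$ for $t\ge T$. Let $W=1$ on $(0,1)$ and $W=A_j$ on $(1,\infty)$. The substitution $\sigma=\ln t/\ln T$ gives
\begin{multline*}
\int m_{Q_j}\big(|v'|^p-c_p|v|^pt^{-p}\big)\,dt\\
=\ln T\int_{1/2}^2W\Big(\Big|\frac\chi{p'}+\frac{\chi'}{\ln T}\Big|^p-\Big(\frac\chi{p'}\Big)^p\Big)d\sigma+O(1/T).
\end{multline*}
The bracket is at most $z_*(\chi^p)'/\ln T+C/\ln^2T$. For $p\ge2$ this is Taylor's formula. For $p<2$ it follows from $|1+w|^p\le1+pw+Cw^2$, valid for all real $w$, and from the boundedness of $\chi^{p-2}\chi'^2=4|\chi_0|^{2p-2}\chi_0'^2$. Since $\int W(\chi^p)'\,d\sigma=1-A_j$, we obtain
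\[
\int m_{Q_j}\big(|v'|^p-c_p|v|^pt^{-p}\big)\,dt\le\frac{C_0-z_*c_0B}{\ln T}+O(1/T),
\]
where $C_0$ depends only on $p$ and $\chi$. Choose $B>C_0/(z_*c_0)$.

If \eqref{weak} held with $c=\Lambda$, then Lemma \ref{nec} and \eqref{test} would show that the left side is at least $-CT^{-\theta/2}$. This is impossible for large $j$. \qed

\section{The optimal power of the logarithm}\label{logs}

We prove Theorem \ref{exponents}, using the decomposition into cubes from \cite{ARS}. By a partition of unity, the bi-Lipschitz flattening of the charts and a dilation, we may work on $(0,1)^d$ with $\delta_\Omega$ replaced by $x_d$ and with $R=1$; compare \cite[Section 4]{ARS}. The test functions below vanish in a fixed neighbourhood of all faces except $\{x_d=0\}$, so they transfer back to $\Omega$. When $d=1$, the space $\R^n$ is a single point of mass one.

\subsection{Sufficiency}

The case $\tau=p$ is contained in Theorem \ref{ars}. If $\tau<p$, H\"older's inequality gives, with $L=\ln(2R/\delta_\Omega)$,
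\[
\int_\Omega\frac{|u|^\tau}{\delta_\Omega L^\beta}\,dx\le\cH_R(u)^{\tau/p}\Big(\int_\Omega\frac{dx}{\delta_\Omega\,L^{(\beta-\tau)p/(p-\tau)}}\Big)^{1-\tau/p}.
\]
The last integral is finite when $\beta>1+\tau/p'$.

Now let $\tau>p$, $\beta\ge0$ and $\|u\|_{W^{s,p}((0,1)^d)}=1$. For $Q\in\cD_k$ with $Q\subset[0,1)^n$, put $T_Q=Q\times(2^{-k-1},2^{-k})$. Let $u_k$ be the function equal to $(u)_{T_Q}$ on each such $Q$, and let $u_{-1}=0$. If $\hat Q$ is the parent of $Q$, Jensen's inequality gives $|Q|\,|(u)_{T_Q}-(u)_{T_{\hat Q}}|^p\le C[u]^p_{W^{s,p}(T_Q\cup T_{\hat Q})}$. Hence
\begin{equation}\label{incr}
\sum_{k\ge0}\|u_k-u_{k-1}\|^p\le C .
\end{equation}
The scaled Sobolev inequality \cite[Lemma 2.1]{ARS} reads
\[
\int_{T_Q}|u-(u)_{T_Q}|^\tau\,dx\le C\ell(Q)^\alpha[u]^\tau_{W^{s,p}(T_Q)}.
\]
Summing over $Q$, we get
\begin{equation}\label{sum}
\int_{(0,1)^d}\frac{|u|^\tau\,dx}{x_d^\alpha\ln^\beta(2/x_d)}\le C+C\sum_{k\ge0}\frac{2^{-k(1-\alpha)}}{(k+1)^\beta}\|u_k\|^\tau_{L^\tau}.
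\end{equation}

Let $d\ge2$. Then $\nu:=(1-\alpha)/\tau=n(\frac1p-\frac1\tau)>0$. Since $u_j-u_{j-1}$ is constant on the cubes of $\cD_j$, we have $\|u_j-u_{j-1}\|_{L^\tau}\le2^{j\nu}\|u_j-u_{j-1}\|$. Thus
\[
2^{-k\nu}\|u_k\|_{L^\tau}\le\sum_{j=0}^k2^{-(k-j)\nu}\|u_j-u_{j-1}\| .
\]
By \eqref{incr} and Young's inequality, this sequence is bounded in $\ell^p$, and hence in $\ell^\tau$. So \eqref{sum} is bounded even for $\beta=0$.

Let $d=1$, so that $\alpha=1$. By \eqref{incr}, $|u_k|\le C(k+1)^{1/p'}$. Therefore
\[
\sum_k\frac{|u_k|^\tau}{(k+1)^{1+\tau/p'}}\le C\sum_k\frac{|u_k|^p}{(k+1)^p}\le C,
\]
by the discrete Hardy inequality and \eqref{incr}.

\subsection{Necessity}

In case (c), rescale a fixed bump function to a cube $T_Q$ with $Q\in\cD_k$. The ratio of the left side of \eqref{arsineq} to the norm is then at least a constant times $k^{-\beta/\tau}$. Hence $\beta\ge0$.

In cases (a) and (b) we have $\alpha=1$. Take $u=\eta(y)v(\ln(1/x_d))$, where $\eta$ is a fixed nonzero cut-off function, and
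\[
v(t)=\sum_{j=j_0+1}^{j_0+J}2^{j/p'}\varphi(2^{-j}t),\qquad0\ne\varphi\in C_c^\infty((1,2)).
\]
We have $\int|v(t+r)-v(t)|^pdt\le r^p\int|v'|^pdt$. Using \eqref{energy} with $\gamma=0$, we obtain
\[
\|u\|^p_{W^{s,p}((0,1)^d)}\le C\int|v'|^p\,dt+C\int|v|^pe^{-t}\,dt\le CJ .
\]
Thus \eqref{arsineq} implies
\[
\sum_{j=j_0+1}^{j_0+J}2^{j(1+\tau/p'-\beta)}\le CJ^{\tau/p}.
\]
Taking $J=1$ and $j_0\to\infty$ gives $\beta\ge1+\tau/p'$. If equality holds, then letting $J\to\infty$ gives $\tau\ge p$. \qed

\section{Appendix}\label{appendix}

The three facts below are standard. We include their short proofs.

\subsection{Proof of \eqref{kappa}}\label{appker}

Since $q(r)=\sum_{j\ge1}je^{-jr}$, we have $I=\Gamma(p+1)\zeta(p)$. After a rotation, $b=|b|e_1$. Let $m=\sqrt{1+|b|^2}$, and substitute $\xi_1=(|b|+\eta_1)/m^2$ and $\xi_i=\eta_i/m$ for $i\ge2$. Then
\[
|\xi|^2+(1-b\cdot\xi)^2=m^{-2}(1+|\eta|^2),\qquad d\xi=m^{-d}\,d\eta .
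\]
Hence
\[
\int_{\R^n}\cK_b\,d\xi=m\int_{\R^n}(1+|\eta|^2)^{-\frac{d+1}2}\,d\eta=m\,\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d+1}2)} .
\]

\subsection{Proof of \eqref{dor}}\label{appdor}

By scaling we may assume $\ell(Q_0)=1$. Subtract a constant from $\gamma$ and multiply by a cut-off function equal to $1$ on $3Q_0$. This gives $f\in W^{1,2}(\R^n)$ with $\|\nabla f\|_{L^2}\le C$ and with the same numbers $\beta_Q$ for $Q\subset Q_0$. Define $f_k$ by $\hat f_k=\hat f\,\one_{\{|\eta|\le2^k\}}$. Applying the Poincar\'e inequality twice to $f_k$ on each $3Q$, we find
\[
\sum_{Q\in\cD_k,\ Q\subset Q_0}\beta_Q^2|Q|\le C4^k\|f-f_k\|^2_{L^2}+C4^{-k}\|\nabla^2f_k\|^2_{L^2}.
\]
By Plancherel's theorem, the sum of the right side over $k\ge0$ is at most $C\|\nabla f\|^2_{L^2}$.

\subsection{Proof of \eqref{convex}}\label{appconv}

By mollification and Fatou's lemma we may assume that $f$ is smooth. Convexity gives $|\nabla^2f|\le C\operatorname{div}\nabla f$. Since $\nabla f$ is bounded, the $L^1$ Poincar\'e inequality yields
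\[
\int_Q|\nabla f-(\nabla f)_Q|^2\,dy\le C\ell(Q)\int_Q\operatorname{div}\nabla f\,dy .
\]
By the divergence theorem, the sum over the cubes of $\cD_k$ contained in $Q_0$ is at most $C2^{-k}\ell(Q_0)^{n-1}$. Summing over $2^{-k}\le\ell(Q_0)$ proves \eqref{convex}.

\end{document}
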